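\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\df}[1]{{\it #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Hi}{H^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Analytic Operator Algebras]{Isomorphisms of Analytic Operator Algebras}
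\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47L75, 46L55 (Primary); 46L52, 47L65 (Secondary)}
\keywords{flow, analytic operator algebra, isomorphism problem,
Connes spectrum, crossed product}

\begin{document}

\begin{abstract}
The algebras of analytic operators of centrally ergodic flows on von
Neumann algebras with separable predual are classified up to completely
isometric isomorphism. In particular, a flow on a factor with full Connes
spectrum is determined by its algebra up to the unit of time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prologue}
A flow on a von Neumann algebra singles out the operators whose orbits
continue boundedly and analytically to the upper half plane. They form a
nonselfadjoint algebra, and the isomorphism problem asks how much of the
flow this algebra remembers. Muhly \cite{Muh80} gave the answer for ergodic
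measure preserving flows on a probability space. In the noncommutative
setting, answers have been available for inner flows and for various
crossed products.

This article solves the problem for all centrally ergodic flows. No
invariant state, conditional expectation or Fourier expansion is assumed.
With one family of exceptions, built from the unit disc, two flows with the
same algebra commute, and each is obtained from the other by
reparametrizing frequencies. The proof implements both flows inside a
single crossed product and shows that any failure to commute splits off a
disc. We give the definitions first, then the statements, and then the
relation to earlier work.

\subsection{Flows and analytic operators}
Throughout, von Neumann algebras have separable preduals. A \df{flow} on a
von Neumann algebra $M$ is a $\sigma$-weakly continuous one-parameter group
$\alpha=(\alpha_t)_{t\in\RR}$ of $*$-automorphisms. Let $M^\alpha$ denote
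its fixed point algebra, $Z(M)$ the center of $M,$ and $\Hi(\RR)$ the
boundary values of bounded analytic functions on the upper half plane
$\CC_+.$ The \df{analytic operator algebra} of $\alpha$ is
\[
 \Hi(\alpha)=\{x\in M:\ t\mapsto \varphi(\alpha_t(x))
 \mbox{ is in } \Hi(\RR) \mbox{ for all } \varphi\in M_*\}.
\]
It is a $\sigma$-weakly closed unital algebra, $\Hi(\alpha)+\Hi(\alpha)^*$
is $\sigma$-weakly dense in $M,$ and
\begin{equation}\label{e:diagonal}
 \Hi(\alpha)\cap \Hi(\alpha)^*=M^\alpha.
\end{equation}
See \cite[Theorem~3.15]{LM}.

The flow is \df{centrally ergodic} if $Z(M)\cap M^\alpha=\CC;$ that is, if
$\Hi(\alpha)$ has no central projections other than $0$ and $1.$ Every flow
on a factor is centrally ergodic, as is every ergodic nonsingular flow on a
measure space.

The flow is \df{inner} if $\alpha_t=\Ad e^{ith}$ for a selfadjoint $h$
affiliated with $M.$ In this case its \df{spectral nest} is
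\[
 \cN(\alpha)=\{0,1\}\cup\{\one_{[r,\infty)}(h),\ \one_{(r,\infty)}(h):
 r\in\RR\}.
\]
If $\alpha$ is inner and centrally ergodic, then $M$ is a factor and the
nest does not depend on the choice of $h.$

The flow is of \df{disc type} if it is conjugate to translation in the
first factor of $L^\infty(G)\vt N,$ where $N$ is a von Neumann algebra and
$G$ is $\RR$ or a circle $\RR/T\ZZ.$ In this case $N\cong M^\alpha,$ and a
conformal map identifies $\Hi(\alpha)$ with the algebra of bounded analytic
$N$-valued functions on the unit disc. The M\"obius group acts on this
algebra. Hence it is shared by many flows that do not commute with one
another.

\subsection{Reparametrizations}\label{s:repar}
Let $\wM=M\rtimes_\alpha\RR$ denote the crossed product. It is generated by
$M$ and a unitary group $e^{itK}$ such that $e^{itK}xe^{-itK}=\alpha_t(x)$
for $x\in M.$ The selfadjoint operator $K$ has spectrum $\RR$ and no
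eigenvalues. The \df{dual flow} $\theta$ on $\wM$ is determined by
\[
 \theta_r(x)=x \quad (x\in M), \qquad \theta_r(K)=K-r,
\]
and its fixed point algebra is $M.$ Let $\cZ$ denote the center of $\wM.$
The \df{Connes spectrum} of $\alpha$ is the closed subgroup
\[
 \Gamma(\alpha)=\{r\in\RR: \theta_r \mbox{ is the identity on } \cZ\}.
\]
The flow $\alpha$ is centrally ergodic exactly when $\theta$ is ergodic on
$\cZ,$ and then $\Gamma(\alpha)=\RR$ if and only if $\wM$ is a factor. For
these facts see \cite[Chapters~X and~XI]{Tak}.

Selfadjoint operators are said to commute if their spectral projections do.
Commuting selfadjoint operators are added, multiplied and compared as
measurable functions.

An \df{increasing cocycle} is a family $c=(c_r)_{r\in\RR}$ of selfadjoint
operators affiliated with $\cZ$ such that $r\mapsto e^{itc_r}$ is
$\sigma$-weakly continuous for each $t,$ and
\[
 c_{r+s}=c_r+\theta_r(c_s), \qquad c_r\ge 0 \ \mbox{ for } r\ge0.
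\]
Thus $c_0=0$ and $c_r$ increases with $r.$ We may therefore substitute $K$
for $r,$ from the left or from the right. With
$J_{n,k}=[k2^{-n},(k+1)2^{-n}),$ let
\[
\begin{split}
 c(K-)&=\sup_{n\ge0}\, \sum_{k\in\ZZ} c_{k2^{-n}}\,\one_{J_{n,k}}(K),\\
 c(K+)&=\inf_{n\ge0}\, \sum_{k\in\ZZ} c_{(k+1)2^{-n}}\,\one_{J_{n,k}}(K).
\end{split}
\]
Suppose $h$ is selfadjoint and affiliated with $M^\alpha,$ and
\begin{equation}\label{d:L}
 L=c(K-)+h, \qquad 0\le h\le c(K+)-c(K-).
\end{equation}
By Lemma~\ref{l:cocycle} below, $\Ad e^{itL}$ restricts to a flow on $M.$
Such a flow is a \df{reparametrization} of $\alpha.$ It commutes with
$\alpha,$ since $L$ commutes with $K.$ The term $h$ only selects a value
where $c$ jumps. The cocycle $c_r=\kappa r$ gives the flow
$\alpha_{\kappa t}.$

\subsection{The classification}
The first theorem determines all flows with a given analytic operator
algebra.

\begin{theorem}\label{t:main}
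Suppose $\alpha$ is a centrally ergodic flow on $M$ that is neither inner
nor of disc type, and $\beta$ is a flow on $M.$
\begin{enumerate}[(i)]
\item\label{i:main1}
 $\Hi(\beta)=\Hi(\alpha)$ if and only if $\beta$ is a reparametrization of
 $\alpha$ and $M^\beta=M^\alpha.$ In this case $\alpha$ and $\beta$
 commute.
\item\label{i:main2}
 If $\Hi(\beta)=\Hi(\alpha)$ and $\Gamma(\alpha)\ne\{0\},$ then there are
 $\kappa>0$ and a bounded selfadjoint $k\in Z(M^\alpha)$ such that
 $\beta_t=\Ad e^{itk}\circ\alpha_{\kappa t}.$
\item\label{i:main3}
 If $\Hi(\beta)=\Hi(\alpha)$ and $\Gamma(\alpha)=\RR,$ then
 $\beta_t=\alpha_{\kappa t}$ for some $\kappa>0.$
\end{enumerate}
\end{theorem}

The example in Subsection~\ref{s:example} shows that the conclusion of
item~\eqref{i:main2} can fail when $\Gamma(\alpha)=\{0\}.$ The second
theorem recovers $M$ from the abstract operator algebra $\Hi(\alpha).$ It
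requires no continuity in the $\sigma$-weak topology.

\begin{theorem}\label{t:extend}
If $\alpha$ and $\beta$ are centrally ergodic flows on $M$ and $N,$ then
every unital complete isometry of $\Hi(\alpha)$ onto $\Hi(\beta)$ extends
to a $*$-isomorphism of $M$ onto $N.$
\end{theorem}

\begin{corollary}\label{c:classify}
Suppose $\alpha$ and $\beta$ are centrally ergodic flows on $M$ and $N.$
The algebras $\Hi(\alpha)$ and $\Hi(\beta)$ are completely isometrically
isomorphic if and only if one of the following holds.
\begin{enumerate}[(a)]
\item Both flows are inner, and a $*$-isomorphism of $M$ onto $N$ carries
 $\cN(\alpha)$ onto $\cN(\beta).$
\item Both flows are of disc type, and $M^\alpha\cong N^\beta.$
\item The flow $\alpha$ is neither inner nor of disc type, and $\beta$ is
 conjugate to a reparametrization of $\alpha$ with fixed point algebra
 $M^\alpha.$
\end{enumerate}
In particular, if $M$ is a factor and $\Gamma(\alpha)=\RR,$ then the
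algebras are completely isometrically isomorphic if and only if $\beta$ is
conjugate to $(\alpha_{\kappa t})_t$ for some $\kappa>0.$
\end{corollary}

\begin{proof}
By Theorem~\ref{t:extend}, the algebras are completely isometrically
isomorphic exactly when $\beta$ is conjugate to a flow on $M$ whose algebra
equals $\Hi(\alpha).$ If $\alpha$ is inner, apply
Proposition~\ref{p:inner}. If $\alpha$ is of disc type, apply
Lemma~\ref{l:discs}, equation~\eqref{e:diagonal} and the description of
$\Hi(\alpha)$ given above. Otherwise apply Theorem~\ref{t:main}. For the
last statement, a flow on a factor is never of disc type, and an inner flow
has Connes spectrum $\{0\}.$
\end{proof}

Applied to modular flows, these results say that a state on a factor of
type $\mathrm{III}_1$ can be recovered from a single nonselfadjoint
algebra.

\begin{corollary}\label{c:modular}
Suppose $\varphi$ and $\psi$ are faithful normal states on factors $M$ and
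$N,$ with modular flows $\sigma^\varphi$ and $\sigma^\psi,$ and $M$ is of
type $\mathrm{III}_1.$ Every completely isometric isomorphism of
$\Hi(\sigma^\varphi)$ onto $\Hi(\sigma^\psi)$ extends to a $*$-isomorphism
that carries $\varphi$ to $\psi.$
\end{corollary}

\begin{proof}
By Theorem~\ref{t:extend}, we may assume $M=N$ and the isomorphism is the
identity. Since $\Gamma(\sigma^\varphi)=\RR,$ Theorem~\ref{t:main} gives
$\sigma^\psi_t=\sigma^\varphi_{\kappa t}.$ By Connes' cocycle theorem,
$\sigma^\varphi_{(\kappa-1)t}$ is inner for every $t.$ As $M$ is of type
$\mathrm{III}_1,$ it follows that $\kappa=1.$ States on a factor with the
same modular flow are equal.
\end{proof}

\subsection{Context and prior results}

\subsubsection{Commutative flows}
Arens \cite{Arens} determined the automorphisms of the algebra of
continuous analytic functions of an almost periodic flow, and Muhly
\cite{Muh75} did so for flows without periodic orbits. The result closest
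to ours is \cite{Muh80}, where the isometry class of an ergodic Hardy space
is shown to be an essentially complete conjugacy invariant for ergodic
measure preserving flows. See also \cite{Tanaka}. Those papers treat the
spaces $H^p$ as well, which we do not.

Theorem~\ref{t:main} item~\eqref{i:main3} extends this rigidity to all
ergodic flows, with or without an invariant state and whether or not $M$ is
commutative. Indeed, if $M^\alpha=\CC\ne M,$ then $\Gamma(\alpha)$ is the
whole spectrum of $\alpha.$ So either $\Gamma(\alpha)=\RR,$ or $M$ is
generated by one unitary eigenoperator and $\alpha$ is of disc type.

\subsubsection{Noncommutative flows}
The algebras $\Hi(\alpha)$ grew out of the work of Arveson
\cite{Arv67a,Arv74}. Their systematic study began with Loebl and Muhly
\cite{LM} and Kawamura and Tomiyama \cite{KT}. Their invariant subspaces,
factorization and maximality are studied in \cite{MMS,Sol85,MSa,Sol88},
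among other places.

Inner flows give nest subalgebras \cite{LM,GL}, and for them the
classification is essentially known. We include it for completeness. The
isomorphism problem for nonselfadjoint crossed products goes back to
\cite{Arv67b,AJ}. See \cite{Saito} for the $\sigma$-weakly closed setting,
and \cite{MSo,KR} for norm closed semicrossed products and tensor algebras.
In these cases the flow is a dual or gauge action, so the algebra comes
with a coefficient algebra and Fourier series. We know of no earlier result
that applies to general flows, for instance to an arbitrary weakly mixing
flow on a $\mathrm{II}_1$ factor.

\subsubsection{Borrowed techniques}
Lemma~\ref{l:forelli}, which builds a unitary group from an invariant
subspace, is the construction of Forelli \cite{For} and Arveson
\cite{Arv74}; see also \cite{LM}. The resonance relation of
Lemma~\ref{l:resonance}, and its use to restrict the joint spectrum of the
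relative commutant, are due to Houdayer and Marrakchi \cite{HM}. A proof of
the version needed here is included. Reparametrizations are analogues, for
an arbitrary flow, of the extended modular automorphisms of Connes and
Takesaki \cite{CT}. The passage from a factorization property to
Theorem~\ref{t:extend} is modeled on the treatment of logmodular algebras
by Blecher and Labuschagne \cite{BL}. The main new step is
Proposition~\ref{p:normalizer}.

\section{Spectral Subspace Preliminaries}\label{s:prelim}

For $f\in L^1(\RR),$ let $\alpha_f(x)=\int f(t)\alpha_t(x)\,dt$ and
$\hat f(s)=\int f(t)e^{ist}\,dt.$ The \df{spectrum} $\spec_\alpha(x)$ of
$x\in M$ is the set of common zeros of the functions $\hat f$ with
$\alpha_f(x)=0.$ Let $M^\alpha[s,\infty)$ denote the set of $x$ with
spectrum in $[s,\infty).$ The following standard facts are used without
comment; see \cite{Arv74,LM} and \cite[Chapter~XI]{Tak}.
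\begin{enumerate}[(i)]
\item $\spec_\alpha(x^*)=-\spec_\alpha(x),$ and $\spec_\alpha(xy)$ lies in
 the closure of $\spec_\alpha(x)+\spec_\alpha(y).$
\item $\spec_\alpha(\alpha_f(x))\subseteq
 \spec_\alpha(x)\cap\operatorname{supp}\hat f,$ and $\alpha_f(x)=x$ if
 $\hat f=1$ on a neighborhood of $\spec_\alpha(x).$ The elements with
 compact spectrum form a $\sigma$-weakly dense $*$-algebra.
\item $\spec_\alpha(x)\subseteq\{0\}$ if and only if $x\in M^\alpha,$ and
 $\spec_\alpha(x)=\varnothing$ if and only if $x=0.$
\item $x\in M^\alpha[s,\infty)$ if and only if
 $t\mapsto e^{-ist}\varphi(\alpha_t(x))$ is in $\Hi(\RR)$ for all
 $\varphi\in M_*.$ In particular, $\Hi(\alpha)=M^\alpha[0,\infty).$
\end{enumerate}
The first three hold equally for actions of $\RR^2.$ We also need the
following theorem from \cite[Section~2]{Arv74}.

\begin{theorem}[Arveson]\label{t:arveson}
Suppose $L$ is a selfadjoint operator on a Hilbert space $\cH,$ and let
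$E_r=\one_{[r,\infty)}(L).$
\begin{enumerate}[(i)]
\item An operator $x\in B(\cH)$ has spectrum in $[s,\infty)$ for the flow
 $\Ad e^{itL}$ if and only if
 \begin{equation}\label{e:shift}
  xE_r=E_{r+s}\,xE_r \quad\mbox{for all } r\in\RR.
 \end{equation}
\item If $\beta$ is a flow on $M\subseteq B(\cH)$ and
 equation~\eqref{e:shift} holds for all $s$ and all
 $x\in M^\beta[s,\infty),$ then $\beta_t=\Ad e^{itL}$ on $M.$
\end{enumerate}
\end{theorem}

\subsection{Invariant projections}
A projection $p$ is \df{invariant} for an operator $x$ if $xp=pxp.$

\begin{lemma}\label{l:forelli}
Suppose $\beta$ is a flow on $M\subseteq B(\cH)$ and $p\in B(\cH)$ is a
projection invariant for $\Hi(\beta).$ Let $W$ denote the von Neumann
algebra generated by $M$ and $p,$ and let $F_s\in W$ denote the supremum of
the range projections of the operators $xp,$ for $x\in M^\beta[s,\infty).$

If neither $p$ nor $1-p$ dominates a nonzero projection in $M'\cap W,$ then
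there is a selfadjoint $L$ affiliated with $W$ such that
\begin{enumerate}[(i)]
\item\label{i:f1} $\one_{[s,\infty)}(L)=\bigwedge_{r<s}F_r$ for all $s;$
\item\label{i:f2} $\beta_t=\Ad e^{itL}$ on $M;$ and
\item\label{i:f3} $\one_{(0,\infty)}(L)\le p\le\one_{[0,\infty)}(L).$ In
 particular, $p$ commutes with $L.$
\end{enumerate}
\end{lemma}

\begin{proof}
The projections $F_s$ decrease with $s,$ and $F_0=p.$ If
$x\in M^\beta[s,\infty),$ then $xF_r=F_{r+s}xF_r.$ Hence the limits
$F_{\pm\infty}$ are invariant for every element with compact spectrum, and
therefore commute with $M.$ Since $F_{+\infty}\le p\le F_{-\infty},$ the
hypothesis gives $F_{+\infty}=0$ and $F_{-\infty}=1.$ Thus
item~\eqref{i:f1} defines a selfadjoint operator $L.$ Its spectral
projections satisfy equation~\eqref{e:shift} for $x\in M^\beta[s,\infty),$
so item~\eqref{i:f2} follows from Theorem~\ref{t:arveson}.
Item~\eqref{i:f3} follows from $F_0=p.$
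\end{proof}

\subsection{Inner flows}

\begin{proposition}\label{p:inner}
Suppose $\alpha$ is an inner flow on a factor $M$ and $\beta$ is a flow on
$M.$ Then $\Hi(\beta)=\Hi(\alpha)$ if and only if $\beta$ is inner and
$\cN(\beta)=\cN(\alpha).$
\end{proposition}

\begin{proof}
Write $\alpha_t=\Ad e^{ith}.$ By Theorem~\ref{t:arveson}, $\Hi(\alpha)$
consists of the elements of $M$ that leave every member of $\cN(\alpha)$
invariant. Thus the nest determines the algebra.

The algebra also determines the nest. Suppose $q\in M$ is invariant for
$\Hi(\alpha)$ and $q\ne0,1.$ If $p\in\cN(\alpha),$ then
$pM(1-p)\subseteq\Hi(\alpha),$ so $(1-q)pM(1-p)q=0.$ Since $M$ is a factor,
$p\le q$ or $q\le p.$ It follows that
$\one_{(r,\infty)}(h)\le q\le\one_{[r,\infty)}(h)$ for some $r.$ Let
$e=\one_{\{r\}}(h).$ The projection $q$ commutes with
$eMe\subseteq M^\alpha,$ so $qe$ is $0$ or $e.$ Hence $q\in\cN(\alpha).$

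It remains to see that $\beta$ is inner when $\Hi(\beta)=\Hi(\alpha).$ If
$\alpha$ is trivial, then so is $\beta,$ by equation~\eqref{e:diagonal}.
Otherwise apply Lemma~\ref{l:forelli} to any $p\in\cN(\alpha)$ other than
$0$ and $1.$
\end{proof}

\subsection{The Riesz projection}
For the rest of this section, and in Sections~\ref{s:commutant} and
\ref{s:normalizers}, $\alpha$ is a centrally ergodic flow on $M.$ We regard
$\wM$ as acting on a Hilbert space $\cH$ and also write $\alpha_t$ for the
automorphism $\Ad e^{itK}$ of $\wM.$ Let
\[
 \cR=M'\cap\wM,\qquad P_r=\one_{[r,\infty)}(K),\qquad P=P_0.
\]
We call $P$ the \df{Riesz projection}. It is invariant for $\Hi(\alpha),$
and $\theta_r(P)=P_r.$ The flows $\alpha$ and $\theta$ commute and preserve
$\cR,$ and
\begin{equation}\label{e:fixed}
 \cR^\alpha=\cZ,\qquad \cR^\theta=Z(M).
\end{equation}

\begin{lemma}\label{l:pure}
If $\alpha$ is not inner, then neither $P$ nor $1-P$ dominates a nonzero
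projection in $\cR.$ In particular, $P$ has central support $1$ in $\wM.$
\end{lemma}

\begin{proof}
Let $e$ denote the largest projection in $\cR$ below $P,$ and suppose
$e\neq0.$ It is fixed by $\alpha,$ so $e\in\cZ.$ The projection
$e_r=\theta_r(e)$ is the largest projection in $\cR$ below $P_r.$ Hence
$e_r$ is decreasing and tends to $0$ as $r\to\infty.$ Its limit as
$r\to-\infty$ is a nonzero projection in $\cZ$ fixed by $\theta,$ and is
thus $1.$ Since $e_r$ is continuous in $r,$ there is a selfadjoint $X$
affiliated with $\cZ$ such that $e_r=\one_{[r,\infty)}(X).$ It satisfies
$\theta_r(X)=X-r.$ The unitary group $e^{it(K-X)}$ is fixed by $\theta,$ so
it lies in $M,$ and it implements $\alpha.$ This is a contradiction.

For $1-P,$ take $e$ to be the largest projection in $\cR$ below $1-P$ and
argue in the same way with the projections $1-\theta_r(e).$
\end{proof}

\begin{lemma}\label{l:generate}
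Suppose $\alpha$ is not inner, $w\in\cR$ and $r\in\RR.$
\begin{enumerate}[(i)]
\item\label{i:g1} If $w$ commutes with $P_r,$ then $w\in\cZ.$
\item\label{i:g2} If $\wM$ is a factor and $wP_r=PwP_r,$ then
 $\spec_\alpha(w)\subseteq[-r,\infty).$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pure}, we may apply Lemma~\ref{l:forelli} with
$\beta=\alpha$ and $p=P.$ The projections $F_s$ are fixed by $\alpha,$ so
$L$ commutes with $K.$ Both operators implement $\alpha$ on $M.$ Hence
$L-K$ is affiliated with $\cZ,$ and $\wM$ is generated by $M,$ $P$ and
$\cZ.$ Applying $\theta_r,$ it is generated by $M,$ $P_r$ and $\cZ,$ which
proves item~\eqref{i:g1}.

If $\wM$ is a factor, then $L-K$ is a scalar. This scalar is $0$ by
item~\eqref{i:f3} of Lemma~\ref{l:forelli}. Thus
$P_{s+\epsilon}\le F_s\le P_s$ for all $\epsilon>0,$ and so $F_s=P_s.$
Applying $\theta_r$ shows that $P_{r+s}\cH$ is the closed span of the
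spaces $xP_r\cH,$ for $x\in M^\alpha[s,\infty).$ For such $x,$
\[
 wxP_r\cH=xwP_r\cH\subseteq xP\cH\subseteq P_s\cH.
\]
Therefore $wP_{r+s}=P_swP_{r+s}$ for all $s,$ and item~\eqref{i:g2} follows
from Theorem~\ref{t:arveson}.
\end{proof}

\section{The Relative Commutant}\label{s:commutant}

Proposition~\ref{p:cases} lists the ways in which $\cR$ can differ from
$\cZ.$

\begin{proposition}\label{p:cases}
At least one of the following holds.
\begin{enumerate}[(a)]
\item\label{i:ca} $\cR=\cZ.$
\item\label{i:cb} There are $a>0,$ an integer $m$ and a unitary $y\in\cR$
 such that $\alpha_{2\pi/a}$ is the identity on $\cR$ and
 \[
  \alpha_t(y)=e^{iat}y,\qquad \theta_r(y)=e^{2\pi imr/a}y.
 \]
\item\label{i:cc} $\wM$ is a factor, and $\cR$ has a faithful normal
 tracial state invariant under $\alpha$ and $\theta.$
\item\label{i:cd} $\wM$ is a factor, and $\cR=Z(M).$
\end{enumerate}
\end{proposition}

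By equation~\eqref{e:fixed}, the action $(t,r)\mapsto\alpha_t\theta_r$ of
$\RR^2$ on $\cR$ is ergodic. Let $\Lambda\subseteq\RR^2$ denote its
spectrum, with $(s,u)$ corresponding to the character $e^{i(st+ur)}.$ The
spectrum of an ergodic action equals its Connes spectrum, so $\Lambda$ is a
closed subgroup \cite[Section~XI.2]{Tak}. The proof of
Proposition~\ref{p:cases} rests on the following form of the resonance
property from \cite{HM}.

\begin{lemma}\label{l:resonance}
If $(s,u)\in\Lambda,$ then $su\in2\pi\ZZ.$
\end{lemma}

\begin{proof}
Given a Schwartz function $F$ on $\RR^2,$ define the Schwartz function
$F^\sharp$ by $\widehat{F^\sharp}(s,u)=e^{isu}\widehat F(s,u).$ We claim
that, for $y\in\cR$ and $x\in\wM,$
\begin{equation}\label{e:braid}
 \iint F(t,r)\,\alpha_t(y)\,\theta_r(x)\,dt\,dr
 =\iint F^\sharp(t,r)\,\theta_r(x)\,\alpha_t(y)\,dt\,dr.
\end{equation}
Both sides are linear and $\sigma$-weakly continuous in $x,$ so it suffices
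to take $x=x_0e^{-iuK}$ with $x_0\in M.$ In this case
$\theta_r(x)=e^{iur}x$ and $\alpha_t(y)x=x\,\alpha_{t+u}(y).$ Let
\[
 g(t)=\int F(t,r)e^{iur}\,dr,\qquad
 g^\sharp(t)=\int F^\sharp(t,r)e^{iur}\,dr.
\]
The left side of equation~\eqref{e:braid} is $x\int g(t-u)\alpha_t(y)\,dt$
and the right side is $x\int g^\sharp(t)\alpha_t(y)\,dt.$ The functions
$g(\cdot-u)$ and $g^\sharp$ both have Fourier transform
$s\mapsto e^{isu}\widehat F(s,u),$ which proves the claim.

Now fix $(s_0,u_0)\in\Lambda$ and a smooth compactly supported function
$\chi$ on $\RR$ equal to $1$ on $[-2,2].$ Given $\epsilon>0,$ there is a
$y\in\cR$ of norm one whose joint spectrum lies within $\epsilon$ of
$(s_0,u_0).$ Define $F$ by
\[
 \widehat F(s,u)=\chi\Big(\frac{s-s_0}{\epsilon}\Big)\,
 \chi\Big(\frac{u+u_0}{\epsilon}\Big).
\]
Integrating $\alpha_t(y)\theta_r(y^*)$ against $F$ gives $yy^*,$ and
integrating $\theta_r(y^*)\alpha_t(y)$ against $F$ gives $y^*y.$ Hence
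equation~\eqref{e:braid} with $x=y^*$ yields
\[
 \|yy^*-e^{-is_0u_0}y^*y\|\le\|F^\sharp-e^{-is_0u_0}F\|_1=:\delta(\epsilon).
\]
After an affine change of variables, $\delta(\epsilon)$ is the $L^1$ norm
of the inverse Fourier transform of
\[
 \chi(s)\chi(u)\big(e^{i(s_0+\epsilon s)(-u_0+\epsilon u)}-e^{-is_0u_0}\big).
\]
This function tends to $0$ in the Schwartz topology, so
$\delta(\epsilon)\to0$ as $\epsilon\to0.$ Choosing a state $\varphi$ with
$\varphi(yy^*)=1$ gives
$|e^{is_0u_0}-\varphi(y^*y)|\le\delta(\epsilon).$ Thus $e^{is_0u_0}$ lies
in $[0,1],$ and so it equals $1.$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cases}]
Suppose first that $\Lambda$ is not discrete. Then it contains a line
through the origin, which by Lemma~\ref{l:resonance} is a coordinate axis.
Applying that lemma to the translates of this axis by elements of $\Lambda$
shows that $\Lambda$ equals the axis. If $\Lambda=\{0\}\times\RR,$ then
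$\alpha$ is trivial on $\cR$ and item~\eqref{i:ca} holds. If
$\Lambda=\RR\times\{0\},$ then $\theta$ is trivial on $\cR.$ Hence
$\cR=Z(M)$ and $\cZ=\CC,$ and item~\eqref{i:cd} holds.

Now suppose $\Lambda$ is discrete. The action then factors through the
compact dual group of $\Lambda.$ By ergodicity, the eigenspace for each
$\lambda\in\Lambda$ is spanned by a unitary $y_\lambda,$ and these
unitaries span a $\sigma$-weakly dense subspace of $\cR.$ Averaging over
the compact group gives a faithful normal invariant state $\tau.$ It is a
trace: $\tau(y_\lambda y_\mu)=0=\tau(y_\mu y_\lambda)$ if $\mu\ne-\lambda,$
while $y_{-\lambda}$ is a multiple of $y_\lambda^*.$

Let $\Sigma$ denote the image of $\Lambda$ under the first coordinate
projection. If $\Sigma=\{0\},$ then item~\eqref{i:ca} holds. If
$\Sigma=a\ZZ$ with $a>0,$ then item~\eqref{i:cb} holds, by
Lemma~\ref{l:resonance}, with $y=y_{(a,u)}$ for any $(a,u)\in\Lambda.$ If
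$\Sigma$ is not cyclic, then the projection is injective, since $\Lambda$
is free abelian of rank at most two. In this case $\cZ=\cR^\alpha=\CC$ and
item~\eqref{i:cc} holds.
\end{proof}

\section{Normalizers that Fix the Riesz Projection}\label{s:normalizers}

Throughout this section $\alpha$ is centrally ergodic and neither inner nor
of disc type. The goal is the following rigidity statement.

\begin{proposition}\label{p:normalizer}
If $V\in\wM$ is unitary, $VMV^*=M$ and $VP=PV,$ then $V$ commutes with $K$
and $V^*\theta_r(V)\in\cZ$ for all $r.$
\end{proposition}

Fix such a $V$ and let
\[
 w_r=V^*\theta_r(V).
\]
Since $\theta_r$ fixes $M$ pointwise, $V$ and $\theta_r(V)$ induce the same
automorphism of $M.$ Hence $w_r\in\cR.$ Further,
\begin{equation}\label{e:w}
 w_{r+s}=w_r\,\theta_r(w_s),\qquad w_rP_rw_r^*=V^*P_rV,
\end{equation}
the second identity because $\theta_r(V)$ commutes with $P_r.$ For $r\ge0$
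we have $V^*P_rV\le V^*PV=P,$ and therefore
\begin{equation}\label{e:almost}
 w_rP_r=Pw_rP_r \qquad (r\ge 0).
\end{equation}
Roughly, equation~\eqref{e:almost} says that $w_r$ lowers frequencies by at
most $r.$ The next lemma says that it does not lower them at all.

\begin{lemma}\label{l:analytic}
There is an $r_0>0$ such that $\spec_\alpha(w_r)\subseteq[0,\infty)$ for
$0\le r\le r_0.$
\end{lemma}

We deduce the proposition first.

\begin{proof}[Proof of Proposition~\ref{p:normalizer}]
For small $r\ge0,$ Lemma~\ref{l:analytic} and Theorem~\ref{t:arveson} show
that $P_r$ is invariant for $w_r.$ By equation~\eqref{e:w},
$V^*P_rV\le P_r.$ The unitary $V^*$ satisfies the same hypotheses as $V,$
so also $VP_rV^*\le P_r$ for small $r\ge0.$ Hence
$w_rP_rw_r^*=V^*P_rV=P_r,$ and $w_r\in\cZ$ by Lemma~\ref{l:generate}. The
first identity in equation~\eqref{e:w} now gives $w_r\in\cZ$ for all
$r\in\RR.$ The second then shows that $V$ commutes with every $P_r.$
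\end{proof}

Lemma~\ref{l:analytic} is immediate in case~\eqref{i:ca} of
Proposition~\ref{p:cases}, since there $w_r$ is fixed by $\alpha.$ The
other three cases are treated in the three subsections below. Two of them
recognize a disc by means of Landstad's characterization of crossed
products \cite[Section~X.2]{Tak}, in the following special case.

\begin{lemma}[Landstad]\label{l:landstad}
Suppose a flow $\gamma$ on $M$ factors through $G,$ where $G$ is $\RR$ or
$\RR/T\ZZ.$ If there is a continuous unitary representation
$\chi\mapsto y_\chi$ of $\widehat G$ in $Z(M)$ such that
$\gamma_t(y_\chi)=\chi(t)y_\chi,$ then $\gamma$ is conjugate to translation
on $L^\infty(G)\vt M^\gamma.$
\end{lemma}

\subsection{The periodic case}
Suppose item~\eqref{i:cb} of Proposition~\ref{p:cases} holds. Note that
$yKy^*=K-a.$

\begin{lemma}\label{l:support}
There is an $r_0\in(0,a)$ such that $\one_{[r_0,a)}(K)$ has central support
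$1$ in $\wM.$
\end{lemma}

\begin{proof}
Suppose not. Given $0<r<a,$ there is then a nonzero projection $e\in\cZ$
with $e\one_{[r,a)}(K)=0.$ Conjugating by powers of $y$ shows that the
restriction of $K$ to $e\cH$ has spectrum in $a\ZZ+[0,r].$ Thus
$z=e^{2\pi iK/a}$ satisfies $\|ze-e\|\le2\pi r/a.$

The kernel of the representation $x\mapsto xe$ of $M$ is a proper
$\sigma$-weakly closed ideal invariant under $\alpha.$ By central
ergodicity it is $0.$ Hence, for $x\in M,$
\[
 \|\alpha_{2\pi/a}(x)-x\|=\|(zxz^*-x)e\|\le\frac{4\pi r}{a}\,\|x\|.
\]
Since $r$ is arbitrary, $\alpha_{2\pi/a}$ is the identity on $M,$ and so
$z\in\cZ.$ Now $\theta_r(z)=e^{-2\pi ir/a}z,$ so the unitary $yz^m$ lies in
$\cR^\theta=Z(M).$ It satisfies $\alpha_t(yz^m)=e^{iat}yz^m.$ By
Lemma~\ref{l:landstad}, $\alpha$ is of disc type, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:analytic} in case~\eqref{i:cb}]
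Take $r_0$ from Lemma~\ref{l:support}, let $q=\one_{[r_0,a)}(K),$ and fix
$0\le r\le r_0.$ Since $q\le P_r,$ equation~\eqref{e:almost} gives
$(1-P)w_rq=0.$ The Fourier coefficients of $w_r$ have the form
\[
 \frac{a}{2\pi}\int_0^{2\pi/a}e^{-inat}\alpha_t(w_r)\,dt=z_ny^n,
 \qquad z_n\in\cR^\alpha=\cZ.
\]
Because $\alpha$ fixes $P$ and $q,$ we have $(1-P)z_ny^nq=0$ for every $n.$
If $n<0,$ then
\[
 y^nqy^{-n}=\one_{[r_0+na,\,(n+1)a)}(K)\le1-P,
\]
and so $z_ny^nq=0.$ Thus $z_nq=0,$ and hence $z_n=0.$ By Fej\'er's theorem,
$\spec_\alpha(w_r)\subseteq[0,\infty).$
\end{proof}

\subsection{The tracial case}
Suppose item~\eqref{i:cc} of Proposition~\ref{p:cases} holds. Let $\tau$
denote the trace and $\|\cdot\|_p$ the norm of $L^p(\cR,\tau).$

If $w\in\cR$ has spectrum in $[-r,\infty),$ define, for $z\in\CC_+,$
\[
 \alpha_z(w)=e^{-irz}\int\frac{\im z}{\pi|z-t|^2}\,e^{irt}\alpha_t(w)\,dt.
\]
This is the unique analytic function on $\CC_+$ that extends
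$t\mapsto\alpha_t(w)$ strongly continuously. By uniqueness, $\alpha_z$ is
multiplicative on elements with spectrum bounded below, commutes with
$\theta,$ and satisfies $\alpha_{t+z}=\alpha_t\alpha_z$ for real $t.$ The
formula also gives
\begin{equation}\label{e:growth}
 \|\alpha_z(w)\|_p\le e^{r\im z}\,\|w\|_p \qquad (p=2,\infty).
\end{equation}

\begin{lemma}\label{l:threelines}
If $w\in\cR$ is a unitary with spectrum bounded below, $\eta>0$ and
$n\ge2,$ then $\|\alpha_{i\eta}(w)\|_{2n}^n\le\|\alpha_{in\eta}(w)\|_2.$
\end{lemma}

\begin{proof}
Let $p$ denote the exponent conjugate to $2n.$ Suppose $b\in\cR$ has polar
decomposition $v|b|,$ where $|b|$ has finite spectrum and $\|b\|_p=1.$ The
function
\[
 g(\zeta)=\tau\big(\alpha_{in\eta\zeta}(w)\,v|b|^{p(1-\zeta/2)}\big)
\]
is bounded and continuous on the strip $0\le\re\zeta\le1$ and analytic in
its interior. It is bounded by $1$ on the left edge and by
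$\|\alpha_{in\eta}(w)\|_2$ on the right edge. By the three lines theorem,
\[
 |\tau(\alpha_{i\eta}(w)b)|=|g(1/n)|\le\|\alpha_{in\eta}(w)\|_2^{1/n}.
\]
Such $b$ are dense in the unit sphere of $L^p(\cR,\tau),$ and the lemma
follows by duality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:analytic} in case~\eqref{i:cc}]
By equation~\eqref{e:almost} and Lemma~\ref{l:generate},
$\spec_\alpha(w_r)\subseteq[-r,\infty)$ for all $r\ge0.$ Fix $r,\eta>0.$
Iterating the cocycle identity gives
\[
 w_r=w_{r/n}\,\theta_{r/n}(w_{r/n})\cdots\theta_{(n-1)r/n}(w_{r/n}).
\]
Apply $\alpha_{i\eta}.$ Using in turn H\"older's inequality,
Lemma~\ref{l:threelines}, and equation~\eqref{e:growth} for $w_{r/n}-1,$ we
obtain
\[
 \|\alpha_{i\eta}(w_r)\|_2\le\|\alpha_{i\eta}(w_{r/n})\|_{2n}^n
 \le\|\alpha_{in\eta}(w_{r/n})\|_2\le1+e^{r\eta}\,\|w_{r/n}-1\|_2.
\]
Letting $n\to\infty$ gives $\|\alpha_{i\eta}(w_r)\|_2\le1.$

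Let $\nu$ denote the spectral measure of the vector $w_r$ for the unitary
group that $\alpha$ induces on $L^2(\cR,\tau).$ Its support is
$\spec_\alpha(w_r).$ We have shown that
$\int e^{-2\eta s}\,d\nu(s)\le1$ for all $\eta>0.$ Hence $\nu$ is carried
by $[0,\infty).$
\end{proof}

\subsection{The central case}
Suppose item~\eqref{i:cd} of Proposition~\ref{p:cases} holds. Now there may
be no invariant state, and we use iteration in the half plane instead. The
Denjoy--Wolff theorem \cite[Chapter~5]{Shapiro} is needed in the following
form. If $G:\CC_+\to\CC_+$ is analytic and not an automorphism, then its
iterates converge pointwise to a constant in
$\CC_+\cup\RR\cup\{\infty\}.$ If this constant is $\infty,$ then
$\im G(z)\ge\im z$ for all $z.$

\begin{proof}[Proof of Lemma~\ref{l:analytic} in case~\eqref{i:cd}]
By Mackey's point realization theorem \cite{Mackey}, we may write
$Z(M)=L^\infty(X,\mu)$ and $\alpha_t(f)(x)=f(x+t).$ Here $(x,t)\mapsto x+t$
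is a Borel action of $\RR$ on a standard Borel space $X,$ and $\mu$ is
quasi-invariant and ergodic. Since $\Hi(\RR)$ is the annihilator of a
separable subspace of $L^1(\RR),$ Fubini's theorem shows that
$f\in L^\infty(X,\mu)$ has spectrum in $[-r,\infty)$ if and only if
$t\mapsto e^{irt}f(x+t)$ is in $\Hi(\RR)$ for almost every $x.$

As $\theta$ is trivial on $\cR=Z(M),$ the cocycle $w_r$ is a one-parameter
group. So $w_r=e^{irg}$ for a Borel function $g:X\to\RR.$ Let
\[
 F_x(t)=t+g(x+t),
\]
and note that
\begin{equation}\label{e:equivariant}
 F_{x+s}(t)=F_x(t+s)-s.
\end{equation}
Let $X_0$ denote the set of $x$ such that $e^{irF_x}\in\Hi(\RR)$ for all
$r\ge0.$ By dominated convergence, it is enough to test rational $r.$ Thus
$X_0$ is an invariant Borel set. It is conull, because
$\spec_\alpha(w_r)\subseteq[-r,\infty)$ by equation~\eqref{e:almost} and
Lemma~\ref{l:generate}.

For $x\in X_0,$ the function
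\[
 b_x=\frac{F_x-i}{F_x+i}=1-2\int_0^\infty e^{-r}e^{irF_x}\,dr
\]
lies in the unit ball of $\Hi(\RR)$ and is not the constant $1.$ Therefore
$F_x=i(1+b_x)/(1-b_x)$ is the boundary function of an analytic function on
$\CC_+$ with nonnegative imaginary part, which we also denote by $F_x.$ By
Poisson's formula, $F_x(z)$ is Borel in $(x,z)$ and
equation~\eqref{e:equivariant} holds with $z\in\CC_+$ in place of $t.$

The map $G_x=F_x+i$ sends $\CC_+$ into $\{\im z\ge1\}.$ Its iterates
therefore converge to a point $p(x)\in\CC_+\cup\{\infty\}.$ The function
$p$ is Borel, and $p(x+s)=p(x)-s$ by equation~\eqref{e:equivariant}. By
ergodicity, the set $\{p=\infty\}$ is null or conull.

If it were null, then $y_\sigma=e^{-i\sigma\re p}$ would be a unitary group
in $Z(M)$ with $\alpha_t(y_\sigma)=e^{i\sigma t}y_\sigma.$ By
Lemma~\ref{l:landstad}, $\alpha$ would be of disc type. Hence $p=\infty$
almost everywhere. For almost every $x,$ it follows that
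$\im F_x(z)\ge\im z-1,$ and so
\[
 |e^{ir(F_x(z)-z)}|\le e^r \qquad (z\in\CC_+,\ r\ge0).
\]
The boundary function of $e^{ir(F_x(z)-z)}$ is $t\mapsto w_r(x+t).$ Thus
$\spec_\alpha(w_r)\subseteq[0,\infty).$
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We begin with an intrinsic description of the operators in
equation~\eqref{d:L}.

\begin{lemma}\label{l:cocycle}
Suppose $c$ is an increasing cocycle. A selfadjoint $L$ affiliated with
$\wM$ has the form of equation~\eqref{d:L} if and only if
\begin{enumerate}[(i)]
\item\label{i:L1} $L$ commutes with $K$ and $KL\ge0;$ and
\item\label{i:L2} $\theta_r(L)=L-c_r$ for all $r.$
\end{enumerate}
In this case $e^{itL}Me^{-itL}=M$ for all $t.$
\end{lemma}

\begin{proof}
The cocycle identity gives
\[
 \theta_r\big(c_s\one_{[s,s')}(K)\big)=(c_{r+s}-c_r)\one_{[r+s,\,r+s')}(K).
\]
Hence $\theta_r(c(K-))=c(K-)-c_r$ for dyadic $r.$ After exponentiating,
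both sides are continuous in $r,$ so the identity holds for all $r.$ Also,
$c(K-)\ge0$ where $K>0,$ and $c(K+)\le0$ where $K<0.$ Thus every $L$ as in
equation~\eqref{d:L} satisfies items~\eqref{i:L1} and~\eqref{i:L2}.

Conversely, suppose $L$ satisfies both items. Applying $\theta_r$ to
$KL\ge0$ gives $(K-r)(L-c_r)\ge0.$ Since $K$ has no eigenvalues,
$c_r\le L\le c_{r'}$ where $r\le K<r'.$ It follows that
$c(K-)\le L\le c(K+).$ The operator $h=L-c(K-)$ is fixed by $\theta$ and
commutes with $K,$ so it is affiliated with $M^\alpha.$

Finally, if $x\in M,$ then $e^{itL}xe^{-itL}$ is fixed by $\theta,$ because
$e^{itc_r}$ is central. Hence it lies in $M.$
\end{proof}

For $L$ commuting with $K,$ the condition $KL\ge0$ is equivalent to
\begin{equation}\label{e:sign}
 \one_{(0,\infty)}(L)\le P\le\one_{[0,\infty)}(L).
\end{equation}

\subsection{Proof of item~\eqref{i:main1}}
Suppose $\Hi(\beta)=\Hi(\alpha).$ By equation~\eqref{e:diagonal},
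$M^\beta=M^\alpha.$ The Riesz projection $P$ of $\alpha$ is invariant for
$\Hi(\beta).$ By Lemmas~\ref{l:pure} and~\ref{l:forelli}, there is a
selfadjoint $L$ affiliated with $\wM$ that implements $\beta$ and satisfies
equation~\eqref{e:sign}.

Proposition~\ref{p:normalizer} applies to each $V=e^{itL}.$ Thus $L$
commutes with $K,$ and the unitaries $e^{-itL}\theta_r(e^{itL})$ are
central. For fixed $r$ they therefore form a one-parameter group
$e^{-itc_r}$ in $\cZ.$ So $\theta_r(L)=L-c_r,$ and $c$ is a continuous
cocycle.

If $r\ge0,$ then $\theta_r(P)\le P,$ so the projections of
Lemma~\ref{l:forelli} satisfy $\theta_r(F_s)\le F_s.$ Hence
$\one_{[s,\infty)}(L-c_r)\le\one_{[s,\infty)}(L)$ for all $s;$ that is,
$c_r\ge0.$ By Lemma~\ref{l:cocycle}, $\beta$ is a reparametrization of
$\alpha.$

The converse uses the following lemma.

\begin{lemma}\label{l:signs}
Suppose $\beta$ is a reparametrization of $\alpha$ and $\epsilon>0.$ If
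$x\in M$ has spectrum in $[\epsilon,\infty)$ for one of the two flows and
in $(-\infty,-\epsilon]$ for the other, then $x=0.$
\end{lemma}

\begin{proof}
Replacing $x$ by $x^*$ if necessary, assume
$\spec_\alpha(x)\subseteq[\epsilon,\infty).$ Let $L$ be as in
equation~\eqref{d:L}. For each $r,$ the operator $L_r=\theta_r(L)$
implements $\beta,$ and equation~\eqref{e:sign} gives
\[
 \one_{(-\infty,0)}(L_r)\le1-P_r\le\one_{(-\infty,0]}(L_r).
\]
By Theorem~\ref{t:arveson} applied to $-L_r,$ the operator $x$ maps the
range of $\one_{(-\infty,0]}(L_r)$ into that of
$\one_{(-\infty,-\epsilon]}(L_r).$ Thus $1-P_r$ is invariant for $x.$ On
the other hand, $x$ maps $P_{r-\epsilon}\cH$ into $P_r\cH.$ Hence
$x(P_{r-\epsilon}-P_r)=0$ for all $r,$ and so $x=0.$
\end{proof}

Suppose now that $\beta$ is a reparametrization of $\alpha$ and
$M^\beta=M^\alpha.$ Let $x\in\Hi(\alpha),$ and let $x'=\beta_f(x),$ where
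$\hat f$ has compact support in $(-\infty,0).$ Since the flows commute,
$x'\in\Hi(\alpha).$ By Lemma~\ref{l:signs}, $\alpha_g(x')=0$ whenever
$\hat g$ has compact support in $(0,\infty).$ Thus
$\spec_\alpha(x')\subseteq\{0\}$ and $x'\in M^\alpha=M^\beta.$ But
$0\notin\spec_\beta(x'),$ so $x'=0.$ As $f$ was arbitrary,
$x\in\Hi(\beta).$ This argument is symmetric in $\alpha$ and $\beta,$ and
therefore $\Hi(\beta)=\Hi(\alpha).$ \qed

\subsection{Proof of items~\eqref{i:main2} and~\eqref{i:main3}}
By item~\eqref{i:main1}, $\beta_t=\Ad e^{itL}$ with $c$ and $L$ as in
equation~\eqref{d:L}. The cocycle $c$ is not identically $0,$ since
$M^\beta=M^\alpha\ne M.$

If $\Gamma(\alpha)=\RR,$ then $\cZ=\CC,$ so $c_r=\kappa r$ for some
$\kappa>0.$ Hence $c(K-)=c(K+)=\kappa K$ and $L=\kappa K,$ which proves
item~\eqref{i:main3}.

Suppose $0<\lambda\in\Gamma(\alpha).$ From
\[
 c_\lambda+c_r=c_{\lambda+r}=c_r+\theta_r(c_\lambda),
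\]
the operator $c_\lambda$ is fixed by $\theta.$ It is therefore a scalar
$\kappa\lambda,$ and $\kappa>0$ since $c$ is increasing and not identically
$0.$ The cocycle $d_r=c_r-\kappa r$ has period $\lambda,$ and
$\|d_r\|\le\kappa\lambda$ by monotonicity. In particular, $L-\kappa K$ is
bounded. Let
\[
 b=\frac1\lambda\int_0^\lambda d_s\,ds\in\cZ.
\]
Then $\theta_r(b)=b-d_r.$ Thus the bounded operator $k=L-\kappa K-b$ is
fixed by $\theta$ and commutes with $K,$ so $k\in M^\alpha.$ Since $b$ is
central, $\beta_t=\Ad e^{itk}\circ\alpha_{\kappa t}.$ Both flows fix
$M^\alpha,$ and hence $k\in Z(M^\alpha).$ \qed

\subsection{Flows of disc type}
The next lemma was used in Corollary~\ref{c:classify}.

\begin{lemma}\label{l:discs}
If $\alpha$ is centrally ergodic and of disc type, and $\beta$ is a flow on
$M$ with $\Hi(\beta)=\Hi(\alpha),$ then $\beta$ is of disc type.
\end{lemma}

\begin{proof}
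Identify $M$ with $L^\infty(\TT)\vt N,$ where $N$ is a factor, in such a
way that $\Hi(\alpha)$ is the algebra of bounded analytic $N$-valued
functions on the disc. For each point of the disc, the flow of
counterclockwise hyperbolic rotations about that point has this same
algebra.

The flow $\beta$ is centrally ergodic, by equation~\eqref{e:diagonal}. It
is not inner, since $M$ is not a factor. If it is not of disc type, then by
Theorem~\ref{t:main} it commutes with all of these rotation flows. An
automorphism of $L^\infty(\TT)$ that commutes with the rotations about $0$
multiplies the coordinate function by a scalar, and so is itself a rotation
about $0.$ By M\"obius conjugation, the same holds at every other point.
Thus $\beta_t$ acts on $Z(M)$ as a rotation about every point of the disc;
that is, as the identity. This contradicts central ergodicity.
\end{proof}

\subsection{An example}\label{s:example}
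The algebra in this example is the weak closure of a familiar triangular
UHF algebra. Let $M=\bigotimes_{j\ge1}M_2(\CC)$ denote the hyperfinite
$\mathrm{II}_1$ factor and, for an integer $m\ge2,$ let
\[
 \alpha^{(m)}_t=\bigotimes_{j\ge1}\Ad
 \begin{pmatrix}1&0\\0&e^{itm^j}\end{pmatrix}.
\]
A finite tensor product of matrix units is an eigenoperator with frequency
$\sum_j\epsilon_jm^j,$ where $\epsilon_j\in\{0,\pm1\}.$ The sign of this
sum is that of the last nonzero $\epsilon_j,$ whatever the value of $m.$
The trace preserving expectations onto the finite tensor products commute
with the flows. Hence $\Hi(\alpha^{(m)})$ is the $\sigma$-weakly closed
span of the products with nonnegative frequency, and it does not depend on
$m.$

If $\alpha^{(m)}_t$ is an inner automorphism, then it acts trivially on
central sequences, so $e^{itm^j}\to1.$ Multiplication by $m$ multiplies
small distances to $2\pi\ZZ$ by $m,$ so $e^{itm^j}=1$ for large $j.$
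Conversely, this condition makes $\alpha^{(m)}_t$ inner. The group of inner
times is therefore $2\pi\ZZ[1/m].$ The groups $\ZZ[1/2]$ and $\ZZ[1/3]$ are
not isomorphic. Thus $\alpha^{(2)}$ and $\alpha^{(3)}$ have the same
analytic operator algebra, although they are not cocycle conjugate after
any change in the unit of time.

\section{Proof of Theorem~\ref{t:extend}}

\subsection{Sums of squares}
Theorem~\ref{t:extend} is a consequence of the following factorization.

\begin{proposition}\label{p:sos}
If $\alpha$ is a centrally ergodic flow on $M$ and $x\in M$ is positive and
invertible, then there is a sequence $a_j\in\Hi(\alpha)$ such that
$x=\sum_ja_j^*a_j,$ with convergence in the $\sigma$-weak topology.
\end{proposition}

The proof uses a standard fact from the comparison theory of projections.
If $p$ has central support $1,$ then every projection is a countable sum
$\sum_iv_i^*v_i,$ where the $v_i$ are partial isometries with
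$v_iv_i^*\le p.$

\begin{proof}
Let $b=x^{1/2}.$ Suppose first that $\alpha$ is not inner. Let $Q_r\in\wM$
denote the projection onto $bP_r\cH.$ Since $b$ is invertible, $Q_r$
decreases from $1$ to $0.$ Since $b\in M,$ we have
$\theta_s(Q_r)=Q_{r+s}.$ Hence $q=Q_{-1}-Q_0$ satisfies
\[
 qbP=0,\qquad \int\theta_r(q)\,dr=1.
\]
By Lemma~\ref{l:pure}, $q=\sum_iv_i^*v_i$ with $v_iv_i^*\le P.$ The
operators $u_i=v_ib$ satisfy
\begin{equation}\label{e:u}
 u_i=Pu_i(1-P),\qquad \sum_i\int\theta_r(u_i^*u_i)\,dr=x.
\end{equation}

Choose an orthonormal basis $(f_j)$ of $L^2(\RR)$ consisting of bounded
continuous functions. Define bounded operators
$U_i,W_j:\cH\to L^2(\RR,\cH)$ by
\[
 (U_i\xi)(r)=\theta_r(u_i)\xi,\qquad (W_j\xi)(r)=f_j(K-r)\xi.
\]
For each real $s,$ the functions $r\mapsto f_j(s-r)$ form an orthonormal
basis of $L^2(\RR).$ By the spectral theorem, the $W_j$ are therefore
isometries with $\sum_jW_jW_j^*=1.$ Let
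\[
 a_{i,j}=W_j^*U_i=\int\theta_r\big(f_j(K)^*u_i\big)\,dr.
\]
By equation~\eqref{e:u},
$\sum_{i,j}a_{i,j}^*a_{i,j}=\sum_iU_i^*U_i=x.$

The integrals over bounded intervals have norm at most $\|U_i\|,$ and they
converge weakly to $a_{i,j}$ as the intervals exhaust $\RR.$ Hence
$a_{i,j}$ lies in $\wM$ and is fixed by $\theta,$ so $a_{i,j}\in M.$ The
integrand $T_r$ satisfies $T_r=P_rT_r(1-P_r),$ so every $P_s$ is invariant
for $T_r.$ The same is then true of $a_{i,j},$ and $a_{i,j}\in\Hi(\alpha)$
by Theorem~\ref{t:arveson}.

Now suppose $\alpha_t=\Ad e^{ith}$ is inner, so that $M$ is a factor. Let
$p_r=\one_{[r,\infty)}(h)$ and $p_\infty=0,$ and let $Q_r\in M$ denote the
range projection of $bp_r.$ Let $r_\infty\le\infty$ denote the supremum of
the spectrum of $h,$ and choose a strictly increasing sequence
$(r_n)_{n\in\ZZ}$ with limits $-\infty$ and $r_\infty.$ The projections
\[
 q_n=Q_{r_{n-1}}-Q_{r_n}\quad(n\in\ZZ),\qquad q_\infty=Q_{r_\infty}
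\]
have sum $1.$ If $n\in\ZZ\cup\{\infty\}$ and $q_n\ne0,$ then
$p_{r_n}\ne0.$ Hence $q_n=\sum_iv_{n,i}^*v_{n,i}$ with
$v_{n,i}v_{n,i}^*\le p_{r_n}.$ The operator $a_{n,i}=v_{n,i}b$ has range in
that of $p_{r_n},$ and $a_{n,i}p_r=0$ for $r>r_n.$ Thus every $p_r$ is
invariant for $a_{n,i},$ and $a_{n,i}\in\Hi(\alpha).$ Finally,
$\sum_{n,i}a_{n,i}^*a_{n,i}=b^2=x.$
\end{proof}

\subsection{The extension}

\begin{proof}[Proof of Theorem~\ref{t:extend}]
Let $M\subseteq B(\cH)$ and $N\subseteq B(\cH').$ By Arveson's extension
theorem \cite[Chapter~7]{Paulsen}, the given map and its inverse extend to
unital completely positive maps
\[
 \Phi:B(\cH)\to B(\cH'),\qquad \Psi:B(\cH')\to B(\cH).
\]
These maps need not be normal. However, for any unital completely positive
map $\Theta,$ positivity and the Schwarz inequality applied to partial sums
give
\begin{equation}\label{e:schwarz}
 \Theta\Big(\sum_ja_j^*a_j\Big)\ge\sum_j\Theta(a_j)^*\Theta(a_j).
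\end{equation}

The map $\Psi\Phi$ fixes $\Hi(\alpha)$ pointwise. By
Proposition~\ref{p:sos} and equation~\eqref{e:schwarz}, $\Psi\Phi(x)\ge x$
for every positive invertible $x\in M.$ If also $\|x\|<1,$ then the same
inequality holds for $1-x,$ and so $\Psi\Phi(x)=x.$ Such $x$ span $M.$ Thus
$\Psi\Phi$ is the identity on $M,$ and likewise $\Phi\Psi$ is the identity
on $N.$

Given a positive invertible $x\in M,$ write $x=\sum_ja_j^*a_j$ with
$a_j\in\Hi(\alpha).$ By equation~\eqref{e:schwarz}, the sum
$y=\sum_j\Phi(a_j)^*\Phi(a_j)$ converges in $N$ and $y\le\Phi(x).$ A second
application gives
\[
 x\le\Psi(y)\le\Psi\Phi(x)=x.
\]
Hence $\Phi(x)=\Phi\Psi(y)=y\in N.$ It follows that $\Phi(M)\subseteq N,$
and by symmetry $\Psi(N)\subseteq M.$ So $\Phi$ and $\Psi$ restrict to
mutually inverse maps between $M$ and $N.$ For $x\in M,$
\[
 x^*x=\Psi\Phi(x^*x)\ge\Psi\big(\Phi(x)^*\Phi(x)\big)\ge x^*x.
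\]
Applying $\Phi$ gives $\Phi(x^*x)=\Phi(x)^*\Phi(x).$ By polarization,
$\Phi$ is a $*$-isomorphism of $M$ onto $N.$
\end{proof}

\begin{thebibliography}{MMS79}

\bibitem[Are56]{Arens}
Richard Arens,
{\it A Banach algebra generalization of conformal mappings of the disc,}
Trans. Amer. Math. Soc. 81 (1956), 501--513.

\bibitem[Arv67a]{Arv67a}
William Arveson,
{\it Analyticity in operator algebras,}
Amer. J. Math. 89 (1967), 578--642.

\bibitem[Arv67b]{Arv67b}
William Arveson,
{\it Operator algebras and measure preserving automorphisms,}
Acta Math. 118 (1967), 95--109.

\bibitem[Arv74]{Arv74}
William Arveson,
{\it On groups of automorphisms of operator algebras,}
J. Functional Analysis 15 (1974), 217--243.

\bibitem[AJ69]{AJ}
William Arveson and Keith Josephson,
{\it Operator algebras and measure preserving automorphisms II,}
J. Functional Analysis 4 (1969), 100--134.

\bibitem[BL03]{BL}
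David Blecher and Louis Labuschagne,
{\it Logmodularity and isometries of operator algebras,}
Trans. Amer. Math. Soc. 355 (2003), 1621--1646.

\bibitem[CT77]{CT}
Alain Connes and Masamichi Takesaki,
{\it The flow of weights on factors of type III,}
T\^ohoku Math. J. 29 (1977), 473--575.

\bibitem[For67]{For}
Frank Forelli,
{\it Analytic and quasi-invariant measures,}
Acta Math. 118 (1967), 33--59.

\bibitem[GL82]{GL}
Frank Gilfeather and David Larson,
{\it Nest-subalgebras of von Neumann algebras,}
Adv. Math. 46 (1982), 176--199.

\bibitem[HM26]{HM}
Cyril Houdayer and Amine Marrakchi,
{\it The classification of flows on $\mathrm{II}_1$ factors and Connes'
bicentralizer problem,} arXiv:2609.11462.

\bibitem[KR22]{KR}
Elias Katsoulis and Christopher Ramsey,
{\it The isomorphism problem for tensor algebras of multivariable dynamical
systems,} Forum Math. Sigma 10 (2022), e81.

\bibitem[KT77]{KT}
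Shinz\^o Kawamura and Jun Tomiyama,
{\it On subdiagonal algebras associated with flows in operator algebras,}
J. Math. Soc. Japan 29 (1977), 73--90.

\bibitem[LM78]{LM}
Richard Loebl and Paul Muhly,
{\it Analyticity and flows in von Neumann algebras,}
J. Functional Analysis 29 (1978), 214--252.

\bibitem[Mac62]{Mackey}
George Mackey,
{\it Point realizations of transformation groups,}
Illinois J. Math. 6 (1962), 327--335.

\bibitem[MMS79]{MMS}
Michael McAsey, Paul Muhly and Kichi-Suke Saito,
{\it Nonselfadjoint crossed products (invariant subspaces and maximality),}
Trans. Amer. Math. Soc. 248 (1979), 381--409.

\bibitem[Muh75]{Muh75}
Paul Muhly,
{\it Function algebras and flows IV,}
Trans. Amer. Math. Soc. 203 (1975), 55--66.

\bibitem[Muh80]{Muh80}
Paul Muhly,
{\it Isometries of ergodic Hardy spaces,}
Israel J. Math. 36 (1980), 50--74.

\bibitem[MSa87]{MSa}
Paul Muhly and Kichi-Suke Saito,
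{\it Analytic subalgebras of von Neumann algebras,}
Canad. J. Math. 39 (1987), 74--99.

\bibitem[MSo00]{MSo}
Paul Muhly and Baruch Solel,
{\it On the Morita equivalence of tensor algebras,}
Proc. London Math. Soc. 81 (2000), 113--168.

\bibitem[Pau02]{Paulsen}
Vern Paulsen,
{\it Completely bounded maps and operator algebras,}
Cambridge University Press, 2002.

\bibitem[Sai82]{Saito}
Kichi-Suke Saito,
{\it Automorphisms and nonselfadjoint crossed products,}
Pacific J. Math. 102 (1982), 179--187.

\bibitem[Sha93]{Shapiro}
Joel Shapiro,
{\it Composition operators and classical function theory,}
Springer, 1993.

\bibitem[Sol85]{Sol85}
Baruch Solel,
{\it Analytic operator algebras (factorization and an expectation),}
Trans. Amer. Math. Soc. 287 (1985), 799--817.

\bibitem[Sol88]{Sol88}
Baruch Solel,
{\it Maximality of analytic operator algebras,}
Israel J. Math. 62 (1988), 63--89.

\bibitem[Tak03]{Tak}
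Masamichi Takesaki,
{\it Theory of operator algebras II,}
Encyclopaedia of Mathematical Sciences 125, Springer, 2003.

\bibitem[Tan81]{Tanaka}
Jun-ichi Tanaka,
{\it On isometries of Hardy spaces on compact abelian groups,}
Pacific J. Math. 95 (1981), no. 1.

\end{thebibliography}

\end{document}
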